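\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{hyp}[theo]{Hypothesis}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator*{\smax}{smax}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}

\title[Maximum likelihood misses first-order thresholds]{Maximum likelihood misses first-order thresholds\\ in spiked tensor models: Mismatch and Reentrance}
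\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that maximum likelihood does not attain the information-theoretic threshold of tensor PCA of order $p\ge3$, for every centered prior with finite support. On an interval of signal strengths above this threshold, the estimator is asymptotically independent of the signal. The same holds for matrices whenever the information-theoretic threshold is below the spectral one, as in sparse PCA, and for the Gibbs measure at every temperature except the Nishimori temperature of the threshold. In particular, the phase diagram of the Ising $p$-spin model with a ferromagnetic bias is strictly reentrant for all $p\ge3$. For the spherical prior, in contrast, the two thresholds are known to coincide.
\end{abstract}
\maketitle

\section{Introduction}

Recovering a vector $x^0\in\R^N$ from a noisy observation of $(x^0)^{\otimes p}$ is a basic model of high-dimensional inference. It contains tensor PCA \cite{RM}, sparse PCA, Gaussian versions of community detection, and the error-correcting codes of Sourlas \cite{Sourlas}. The posterior distribution is the Gibbs measure of a spin glass at one particular temperature, the Nishimori temperature. The maximum likelihood estimator (MLE) is the ground state of the same spin glass.

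The Bayesian side of the problem is well understood. There is an explicit signal strength $\lambda_c$ below which no estimator correlates with $x^0$, and above which the posterior does \cite{LM,LMLKZ,BM,Chen19}. For the uniform prior on the sphere, Jagannath, Lopatto and Miolane \cite{JLM} proved that the MLE starts to correlate with $x^0$ exactly at $\lambda_c$. This leaves open whether maximum likelihood is also optimal for structured signals, such as binary or sparse vectors. The question is older in statistical physics. Nishimori's inequality shows that below the Nishimori temperature the boundary of the ferromagnetic phase is either vertical or reentrant \cite{Nishimori}, but it does not decide between the two. For the Ising $p$-spin model, this boundary was studied by the replica method in \cite{NW,GNS}.

We settle the question for all centered priors with finite support whose transition is of first order in the sense of Hypothesis~\ref{hyp:first}. Our results are the following.
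\begin{itemize}
\item In Theorem~\ref{thm:main} and Corollary~\ref{cor:mle} we show that the MLE is asymptotically independent of the signal for all $\lambda\le\lambda_*$, where $\lambda_*>\lambda_c$. This covers every $p\ge3$, and $p=2$ whenever $\lambda_c$ is below the spectral threshold.
\item The same holds at every inverse temperature $\beta\neq\lambda_c$, so the phase boundary is strictly reentrant. It also holds for a large class of mismatched priors.
\item These statements follow from Theorem~\ref{thm:gap}, a strict inequality between the free energy at a nonzero overlap with the signal and the free energy of pure noise.
\end{itemize}

Earlier rigorous work on maximum likelihood with discrete priors gave sufficient conditions for its success. These are accurate as $p\to\infty$ \cite{PWB}, or up to constant factors for very sparse signals \cite{Banks,GJS}, and they do not separate its threshold from $\lambda_c$. Parisi-type formulas for mismatched free energies were proved in \cite{Chen14,CCM,GKKZ,CI}. We use the scheme of Guionnet, Ko, Krzakala and Zdeborov\'a \cite{GKKZ}: slice the configurations according to their overlap with the signal, and bound each slice by a tilted Guerra interpolation. For recent rigorous results on vertical and reentrant boundaries, see Pei \cite{Pei}.

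The difficulty is that such formulas cannot be evaluated. One must compare two variational problems whose minimizers are unknown and may break replica symmetry infinitely often. We compare them without solving either. At $\lambda_c$ the planted and null models have relative entropy $o(N)$, so a point built in the planted model must obey the energy bounds of the null model. This gives a non-strict inequality. We then show that equality would force the Parisi diffusion of the null model to be distributed, at one time, as a Gaussian variable plus an independent copy of the signal. Comparing tails and second moments rules this out, except for the posterior itself.

Several tools come from elsewhere. The transfer of exponentially unlikely events between planted and null models goes back to \cite{ACO}. The point is built by Bolthausen's iteration \cite{Bolthausen}, in the tensor form of \cite{AMS,Sellke}. The soft-spin model with a Legendre transform as its potential comes from the generalized TAP approach \cite{CPS}. The martingale form of the Parisi functional is that of \cite{AC15,AMS,Mourrat}.

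Section~\ref{sec:setting} states the results. Section~\ref{sec:parisi} studies the minimizers of the Parisi functional. Section~\ref{sec:compare} proves the comparison with the null model, Section~\ref{sec:equality} treats the case of equality, and Section~\ref{sec:proofs} concludes.

\section{Setting and main theorems}\label{sec:setting}

Fix an integer $p\ge2$ and let $\xi(t)=t^p/p$ and $R(x,x')=N^{-1}\sum_ix_ix_i'$. The signal has prior $P$, and the statistician uses a prior $Q$.

\begin{hyp}[Priors]\label{hyp:prior}
$P$ and $Q$ are probability measures on $\R$ with mean $0$ and variance $1$. The support of $P$ is compact, and the support $\cA$ of $Q$ is finite. We write $M_P=\max_{a\in\supp P}|a|$ and $M_Q=\max_{a\in\cA}|a|$.
\end{hyp}

This hypothesis is in force throughout. Let $x^0\in\R^N$ have i.i.d.\ entries of law $P$, and let $W\in(\R^N)^{\otimes p}$ have i.i.d.\ standard Gaussian entries, independent of $x^0$. For $\lambda\ge0$ we observe
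\[
Y=W+\frac{\lambda}{\sqrt{pN^{p-1}}}\,(x^0)^{\otimes p},
\]
and we denote the law of $Y$ by $\P_\lambda$. The Hamiltonian is
\begin{equation}\label{eq:H}
H_Y(x)=\frac{\langle Y,x^{\otimes p}\rangle}{\sqrt{pN^{p-1}}}=H_W(x)+\lambda N\xi\big(R(x,x^0)\big),\qquad \E H_W(x)H_W(x')=N\xi\big(R(x,x')\big).
\end{equation}
The log-likelihood of $x$ is $\lambda H_Y(x)-\lambda^2N\xi(R(x,x))/2$, up to a term independent of $x$.

Let $\Sigma_N\subset\cA^N$ be the set of vectors with a given empirical measure $Q_N$, where $Q_N\to Q$. For $0<\beta<\infty$, let $G_\beta$ be the probability measure on $\Sigma_N$ proportional to $e^{\beta H_Y}$. Let $G_\infty$ be the uniform measure on the maximizers of $H_Y$. The norm is constant on $\Sigma_N$, so $G_\infty$ is the MLE over $\Sigma_N$, and $G_\lambda$ is the posterior for the uniform prior on $\Sigma_N$.

The information-theoretic threshold is
\[
\lambda_c=\sup\{\lambda: D(\P_\lambda\,\|\,\P_0)=o(N)\},
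\]
where $D$ is the relative entropy. It lies in $(0,\infty)$. Below it no estimator correlates with $x^0$, and above it a posterior sample does \cite{LM,LMLKZ,BM}. By the I-MMSE identity, the derivative of $D(\P_\lambda\|\P_0)$ in $\lambda$ lies in $[0,C\lambda N]$. Hence
\begin{equation}\label{eq:quiet}
D(\P_{\lambda_c}\,\|\,\P_0)=o(N).
\end{equation}

\subsection{Main results}
For $p=2$, the spectral threshold is $\lambda=1$ in our normalization.

\begin{hyp}[First-Order Transition]\label{hyp:first}
Either $p\ge3$, or $p=2$ and $\lambda_c<1$.
\end{hyp}

Call the pair $(\beta,Q)$ \emph{matched} if $\beta=\lambda_c$ and either $Q=P$, or $p$ is even and $Q$ is the law of $-x^0_1$.

\begin{hyp}[Mismatch]\label{hyp:mis}
The inverse temperature $\beta\in(0,\infty]$ and the prior $Q$ satisfy one of the following:
\begin{enumerate}
\item[(a)] $M_Q\le M_P$, and $(\beta,Q)$ is not matched;
\item[(b)] $p\ge3$ and $\beta=\infty$.
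\end{enumerate}
\end{hyp}

\begin{theo}[Failure Above the Threshold]\label{thm:main}
Under Hypotheses~\ref{hyp:first} and~\ref{hyp:mis}, there is $\lambda_*>\lambda_c$ with the following property. For every $\lambda\in[0,\lambda_*]$, every continuous $\psi:\cA\times\R\to\R$ and every $\varepsilon>0$,
\[
\lim_{N\to\infty}\E\,G_\beta\bigg(\Big|\frac1N\sum_{i=1}^N\psi(x_i,x^0_i)-\int\psi\,d(Q\otimes P)\Big|\ge\varepsilon\bigg)=0.
\]
In particular, $R(x,x^0)\to0$ in probability.
\end{theo}

Taking $Q=P$ gives the result announced in the title.

\begin{coro}[Maximum Likelihood Is Suboptimal]\label{cor:mle}
Let $P$ have finite support, let $Q=P$, and assume Hypothesis~\ref{hyp:first}. There is a nonempty interval $(\lambda_c,\lambda_*]$ on which the posterior correlates with the signal while the MLE is asymptotically independent of it. The same is true of $G_\beta$ for every $\beta\ne\lambda_c$.
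\end{coro}

\begin{rem}
The proof in Section~\ref{sec:proofs} conditions on $x^0$. It applies to any uniformly bounded sequence of signals whose empirical measures tend to $P$, for instance to $x^0$ uniform on $\Sigma_N$ when $Q=P$. We obtain no explicit value for $\lambda_*-\lambda_c$. The matrix case with $\lambda_c=1$ and vector-valued spins are not treated.
\end{rem}

We now define the functional behind these results. We use the time variable $u=\xi'(q)\in[0,1]$, and write $r(u)=u^{1/(p-1)}$ for the inverse of $\xi'$. Let $\cU_\beta$ be the set of nondecreasing, right-continuous, integrable functions $\gamma$ on $[0,1)$ with $0\le\gamma\le\beta$. We write $\smax$ for $\beta^{-1}\log\sum\exp(\beta\,\cdot)$ when $\beta<\infty$, and for $\max$ when $\beta=\infty$. For $w\in\R^\cA$, set
\begin{equation}\label{eq:terminal}
f_w(y)=\smax_{a\in\cA}\{ay+w(a)\}=\max_\pi\Big\{\sum_a\pi(a)\big(ay+w(a)\big)+\beta^{-1}\Ent(\pi)\Big\}.
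\end{equation}
Here $\pi$ ranges over probability measures on $\cA$, $\Ent$ is the Shannon entropy, and $\infty^{-1}=0$. Let $\Phi=\Phi_{\gamma,w}$ solve the Parisi equation
\begin{equation}\label{eq:pde}
\partial_u\Phi+\tfrac12\big(\Phi''+\gamma(u)(\Phi')^2\big)=0,\qquad\Phi(1,\cdot)=f_w,
\end{equation}
where primes on $\Phi$ denote derivatives in $y$. Define
\begin{gather*}
J_h(\gamma,w)=\E\,\Phi_{\gamma,w}(0,hx^0_1)-\langle w,Q\rangle-\frac12\int_0^1\gamma r\,du,\\
F(h)=\inf_{\gamma\in\cU_\beta,\,w\in\R^\cA}J_h(\gamma,w),\qquad\varphi(m)=\inf_{h\in\R}\{F(h)-hm\}.
\end{gather*}
As we will see, $F(0)$ is the free energy of pure noise, and $\varphi(m)+\lambda\xi(m)$ bounds the free energy of the configurations with $R(x,x^0)\approx m$.

\begin{theo}[Strict Free Energy Gap]\label{thm:gap}
Under Hypotheses~\ref{hyp:first} and~\ref{hyp:mis}, there is $\lambda_*>\lambda_c$ such that
\[
\varphi(m)+\lambda\xi(m)<F(0)\qquad\text{for all }\lambda\in[0,\lambda_*]\text{ and }0<|m|\le2.
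\]
\end{theo}

\subsection{Examples}

\subsubsection{The Ising $p$-spin model with ferromagnetic bias \cite{Sourlas,NW}}
Let $P=Q$ be uniform on $\{-1,1\}$ and let $p\ge3$. After a gauge transformation, \eqref{eq:H} is the $p$-spin glass with ferromagnetic coupling $\lambda$. At every $\beta\ne\lambda_c$, including $\beta=\infty$, there is no magnetization up to a coupling strictly larger than $\lambda_c$. The set $\Sigma_N$ may be replaced by the whole hypercube, by Remark~\ref{rem:cube}.

\subsubsection{Sparse PCA and unbalanced communities}
Let $p=2$ and let $P$ have finite support. The mutual information between $x^0$ and $Y$ is at most $N\Ent(P)$, so $D(\P_\lambda\|\P_0)\ge N(\lambda^2/4-\Ent(P))$. Hypothesis~\ref{hyp:first} therefore holds whenever $\Ent(P)<1/4$, and thus for all sufficiently sparse priors on a given number of values. For two communities of relative sizes $\rho$ and $1-\rho$, it holds when $\rho<\frac12-\frac1{\sqrt{12}}$ \cite{LM}.

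\subsubsection{The spherical prior}
The conclusion of Corollary~\ref{cor:mle} is false for the spherical prior \cite{JLM}. Its coordinates are asymptotically Gaussian, and the tail estimates of Section~\ref{sec:equality} require bounded spins.

\section{The Parisi functional and its minimizers}\label{sec:parisi}

\subsection{Results from the literature}

\begin{prop}[Guerra's Bound]\label{prop:guerra}
Let $q\in(0,1]$, $U=\xi'(q)$, $\beta\in(0,\infty]$ and $\gamma\in\cU_\beta$. Let $S\subset\R$ be finite, or a compact interval if $\beta=\infty$. Let $V_i:S\to\R$ be uniformly bounded and equicontinuous. Let $\Phi_i$ solve \eqref{eq:pde} on $[0,U]$ with $\Phi_i(U,y)=\smax_{a\in S}\{ay+V_i(a)\}$. Then
\[
\frac1N\E\smax_{x\in S^N:\ |R(x,x)-q|\le\eta}\Big\{H_W(x)+\sum_iV_i(x_i)\Big\}\le\frac1N\sum_i\Phi_i(0,0)-\frac12\int_0^U\gamma r\,du+o(1),
\]
where the error vanishes as $N\to\infty$ and then $\eta\to0$.
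\end{prop}

\begin{prop}[Parisi Formula]\label{prop:parisi}
For $\beta<\infty$, $N^{-1}\E\smax_{x\in\Sigma_N}H_W(x)\to F(0)$.
\end{prop}

Proposition~\ref{prop:guerra} is the interpolation bound of \cite{Guerra} with constrained self-overlap \cite{Pan05,Pan18}. The case $\beta=\infty$ follows by discretizing $S$ and letting $\beta\to\infty$. Proposition~\ref{prop:parisi} is the constrained formula of \cite{Pan18} for the vector spin $(a,(1_{a=b})_{b\in\cA})$, of which only the first coordinate interacts; $w$ is the Lagrange multiplier. These references take $p$ even. For odd $p$, the upper bound uses Talagrand's positivity principle \cite[Sections 3.3--3.4]{PanBook} and the cavity lower bound is unchanged; see also \cite{CM}.

We only use the lower bound in Proposition~\ref{prop:parisi}. It extends to $\beta=\infty$, because $F(0)$ at $\beta=\infty$ is at most its value at any finite $\beta$, and $\smax\le\max+N\beta^{-1}\log|\cA|$ on $\Sigma_N$. Thus, for every $\beta\in(0,\infty]$,
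\begin{equation}\label{eq:lower}
\liminf_{N\to\infty}\frac1N\E\smax_{x\in\Sigma_N}H_W(x)\ge F(0).
\end{equation}

Let $I$ be the convex hull of $\cA$. From now until the end of Section~\ref{sec:equality}, a scalar $x^0$ denotes a variable of law $P$. Let $B$ be an independent Brownian motion, and let $(\cF_u)$ be the filtration generated by $x^0$ and $B$. Given $(\gamma,w,h)$, define
\[
dX_u=\gamma(u)\Phi'(u,X_u)\,du+dB_u,\quad X_0=hx^0,\qquad\alpha_u=\Phi'(u,X_u),\qquad\Gamma(u)=\E\alpha_u^2.
\]

\begin{prop}[Calculus for the Parisi Equation]\label{prop:calc}
\hfill
\begin{enumerate}
\item[(i)] $\Phi$ is continuous. It is monotone in the terminal condition, convex in $w$, and Lipschitz in the terminal condition (for the uniform norm) and in $\gamma$ (for the $L^1$ norm). Its $y$-derivatives of positive order are bounded and continuous on $[0,1-\delta]\times\R$ for each $\delta>0$. For $u<1$, we have $\Phi''>0$, and $\Phi'(u,\cdot)$ maps $\R$ onto the interior of $I$.
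\item[(ii)] It\^o's formula applies to $\Phi$, $\Phi'$ and $\Phi''$. In particular,
\[
d\alpha_u=\Phi''(u,X_u)\,dB_u,\qquad d\Phi''(u,X_u)=-\gamma\,\Phi''(u,X_u)^2du+\Phi'''(u,X_u)\,dB_u.
\]
The maximizer $\pi$ in \eqref{eq:terminal} at $y=X_1$ is almost surely unique, and $\alpha_u\to\alpha_1:=\sum_aa\pi(a)$ as $u\to1$.
\item[(iii)] The derivative of $\E\Phi(0,X_0)$ in $\gamma$, in the direction $\tilde\gamma-\gamma$, is $\frac12\int(\tilde\gamma-\gamma)\Gamma$. Its gradient in $w$ is $\E\pi$. Suppose that, for some $U<1$, we replace $\Phi(U,\cdot)$ by a convex Lipschitz function $\Phi(U,\cdot)+\varepsilon g_\varepsilon$, where the $g_\varepsilon$ are uniformly bounded and converge locally uniformly to $g$. Then $\E\Phi(0,X_0)$ changes by $\varepsilon\,\E g(X_U)+o(\varepsilon)$.
\end{enumerate}
\end{prop}

These facts are standard; see \cite{AC15,JT} for $\beta<\infty$ and \cite{AC17,CHL,AMS} for $\beta=\infty$. Those papers take $\cA=\{-1,1\}$, and the arguments use only that $f_w$ is convex and Lipschitz. Part (iii) is the Feynman--Kac formula for the linear equation solved by the difference of two solutions. When $\beta=\infty$, the maximizer $\pi$ is unique because $X_1$ has no atoms. Indeed, $X_{1/2}$ has a density, and the drift is nondecreasing in $y$, so $X_1$ is a strictly increasing function of $X_{1/2}$ once the later increments of $B$ are fixed.

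\subsection{Minimizers}
We write $d\gamma$ for the measure on $[0,1)$ with distribution function $\gamma$.

\begin{lem}[Optimality Conditions]\label{lem:opt}
Let $(\gamma,w)$ minimize $J_h$, and let $G(u)=\int_u^1(\Gamma-r)$. Then:
\begin{enumerate}
\item[(a)] $\E\pi=Q$, and hence $\E\alpha_u=0$.
\item[(b)] $\int\tilde\gamma\,(\Gamma-r)\ge\int\gamma\,(\Gamma-r)$ for all $\tilde\gamma\in\cU_\beta$.
\item[(c)] $\gamma(1-)=\beta$, and every point of $\supp d\gamma$ minimizes $G$. If such a point $u$ lies in $(0,1)$, then $\Gamma(u)=r(u)$ and $\Gamma'(u)=\E\Phi''(u,X_u)^2\le r'(u)$.
\item[(d)] For $u<1$,
\begin{equation}\label{eq:susc}
\E\Phi''(u,X_u)\ge\gamma(u)\big(1-\Gamma(u)\big)+\int_{(u,1)}(1-r)\,d\gamma.
\end{equation}
The last integral is positive if $\gamma(u)<\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) follow from Proposition~\ref{prop:calc}(iii). By Fubini's theorem, $\int\gamma(\Gamma-r)=\int G\,d\gamma$.

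Let $\beta<\infty$. Add to $d\gamma$ an atom of size $\beta-\gamma(1-)$ at $1$, where $G$ vanishes. By (b), the resulting measure minimizes the integral of $G$ among measures of mass $\beta$ on $[0,1]$. So it is carried by the minimizers of $G$. Since $\pi$ has full support, $\Gamma(1)<1=r(1)$. Hence $G<0$ just below $1$, and the added atom is zero.

Let $\beta=\infty$. Then (b) gives $G\ge0$ and $\int G\,d\gamma=0$, so $d\gamma$ is again carried by the minimizers of $G$. By (a), $\alpha_1=f_w'(X_1)$ has law $Q$, so $1-\Gamma(u)=\E\Var(\alpha_1\mid X_u)$. Suppose that $\gamma$ is bounded. Then $X$ has bounded drift, and $X_u$ lies within $\sqrt{1-u}$ of a given kink of $f_w$ with probability at least $c\sqrt{1-u}$. On this event the conditional variance is at least $c$. As $1-r(u)=O(1-u)$, we get $G<0$ near $1$, a contradiction. Hence $\gamma(1-)=\infty$.

The function $G$ is $C^2$ on $(0,1)$, and the last claim of (c) says that $G'=0$ and $G''\ge0$ at an interior minimum.

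For (d), Proposition~\ref{prop:calc}(ii) gives
\[
\E\Phi''(u,X_u)=\E\Phi''(v,X_v)+\int_u^v\gamma\,d\Gamma,\qquad u<v<1.
\]
Let $v\to1$. If $\beta<\infty$, the first term on the right tends to $\beta\,\E\Var_\pi(a)=\beta(1-\Gamma(1))$, by (a). If $\beta=\infty$, it is nonnegative and $\Gamma(1)=1$. In both cases an integration by parts gives
\[
\E\Phi''(u,X_u)\ge\gamma(u)(1-\Gamma(u))+\int_{(u,1)}(1-\Gamma)\,d\gamma,
\]
and (c) gives the rest.
\end{proof}

\begin{lem}[Existence]\label{lem:exist}
For every $h\in\R$ and $\beta\in(0,\infty]$, the functional $J_h$ has a minimizer.
\end{lem}

\begin{proof}
Comparison with the affine solutions of \eqref{eq:pde} gives
\begin{equation}\label{eq:affine}
\Phi(u,y)\ge\max_{a\in\cA}\Big\{ay+w(a)+\frac{a^2}2\int_u^1\gamma\Big\}.
\end{equation}
Put $\tilde w(a)=w(a)+\frac{a^2}2\int_0^1\gamma$. Since $P$ is centered and $Q$ has variance $1$,
\begin{equation}\label{eq:coercive}
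J_h(\gamma,w)\ge\max\tilde w-\langle\tilde w,Q\rangle+\frac12\int\gamma(1-r).
\end{equation}
Adding a constant to $w$ does not change $J_h$, so we may impose $\max\tilde w=0$. Then $\tilde w$ is bounded on sublevel sets of $J_h$. For $\beta<\infty$ the set $\cU_\beta$ is compact in $L^1$, and a minimizer $(\gamma_\beta,w_\beta)$ exists.

Now let $\beta\to\infty$. By \eqref{eq:coercive}, $\tilde w_\beta$ is bounded and $\gamma_\beta$ is bounded on compact subsets of $[0,1)$. The function $u\mapsto\E\Phi''(u,X_u)$ is nonincreasing, and its integral is $\E\alpha_1B_1\le1$. Its value at $1/2$ is therefore at most $2$. Using \eqref{eq:susc} at $u=1/2$ and $1-r(v)\ge(1-v)/(p-1)$, we see that $\int\gamma_\beta$ is bounded. Along a subsequence, $\tilde w_\beta\to\tilde w$ and $\gamma_\beta\to\gamma\in\cU_\infty$ almost everywhere. Define $w(a)=\tilde w(a)-\frac{a^2}2\int\gamma$.

By \eqref{eq:affine}, for each $\delta>0$ we have $\Phi_{\gamma_\beta,w_\beta}(1-\delta,y)\ge\max_a\{ay+w(a)\}-o(1)$, uniformly in $y$. Solve \eqref{eq:pde} back to time $0$ and then let $\delta\to0$. This gives $\liminf\E\Phi_{\gamma_\beta,w_\beta}(0,hx^0)\ge\E\Phi_{\gamma,w}(0,hx^0)$, where the right side is taken at $\beta=\infty$. The other terms of $J_h$ equal $-\langle\tilde w_\beta,Q\rangle+\frac12\int\gamma_\beta(1-r)$, and Fatou's lemma applies to them. Thus the zero-temperature value $J_h(\gamma,w)$ is at most the lower limit of the finite-temperature minima. Their upper limit is at most the zero-temperature infimum, because bounded functions are dense in $\cU_\infty$. So $(\gamma,w)$ is a minimizer.
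\end{proof}

We fix a minimizer $(\gamma_*,w_*)$ of $J_0$, and mark the associated objects with a star. Note that $X^*_0=0$, so $\Gamma_*(0)=(\E\alpha^*_0)^2=0$.

\begin{lem}[The Null Minimizer Near Zero]\label{lem:null}
If $p\ge3$, then $\gamma_*$ is constant on some interval $[0,u_0]$ with $u_0>0$. If $p=2$, then $\chi:=\Phi_*''(0,0)\le1$.
\end{lem}

\begin{proof}
We have $\Gamma_*(u)=O(u)$. If $p\ge3$, then $r>\Gamma_*$ on some $(0,u_0]$. Lemma~\ref{lem:opt}(c) shows that $d\gamma_*$ does not charge this interval.

Let $p=2$, so that $r(u)=u$ and $\chi^2=\Gamma_*'(0)$. Put $u_1=\min\supp d\gamma_*<1$. If $u_1=0$, then $G_*$ has a minimum at $0$ and $G_*'(0)=0$, so $1-\chi^2=G_*''(0)\ge0$. If $u_1>0$, then $\Phi_*''(u,X_u^*)$ is a martingale on $[0,u_1]$, so $\chi^2\le\Gamma_*'(u_1)\le1$.
\end{proof}

\section{Comparison with the null model}\label{sec:compare}

Fix $h\ne0$ and a minimizer $(\gamma,w)$ of $J_h$. Since $\Phi'(0,\cdot)$ is strictly increasing and $x^0$ is not constant, $\Gamma(0)>0$. Hence $0$ does not minimize $G$, and $U:=\min\supp d\gamma$ belongs to $(0,1)$. Put
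\[
q=r(U),\qquad A=\Phi'(U,\cdot),\qquad m_h=\E[\alpha_Ux^0].
\]
Then $X_U=hx^0+B_U$ and $\alpha_U=A(X_U)$. The number $m_h$ is nonzero and has the sign of $h$, because $A$ is strictly increasing and $x^0$ is centered. Lemma~\ref{lem:opt} gives
\begin{equation}\label{eq:AT}
\E A(X_U)=0,\qquad\E A(X_U)^2=q,\qquad\xi''(q)\,\E A'(X_U)^2\le1.
\end{equation}

\subsection{A point in the planted model}
In this subsection $x^0$ also denotes the signal vector, and functions act on vectors coordinatewise. Let $a^0=(\sqrt q,\dots,\sqrt q)$ and
\begin{gather*}
z^{k+1}=\nabla H_W(a^k)-b_ka^{k-1},\qquad a^{k+1}=A(hx^0+z^{k+1}),\\
b_0=0,\qquad b_k=\xi''\big(R(a^k,a^{k-1})\big)\,\frac1N\sum_iA'(hx_i^0+z_i^k).
\end{gather*}
We use the state evolution theorem \cite[Proposition 3.1]{AMS}, with $x^0$ as the initial side information. It states that the empirical law of $(x^0_i,z^1_i,\dots,z^k_i)_{i\le N}$ converges in probability, with its second moments, to the law of $(x^0,Z_1,\dots,Z_k)$. Here $(Z_j)$ is a centered Gaussian sequence independent of $x^0$, and
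\[
\E Z_{j+1}Z_{l+1}=\xi'(\E A_jA_l),\qquad A_0=\sqrt q,\quad A_j=A(hx^0+Z_j).
\]
By \eqref{eq:AT} and induction, every $Z_j$ has variance $U$.

\begin{lem}[Energy of the Iterates]\label{lem:amp}
For each $k\ge1$, the empirical law of $(a_i^k,x_i^0)$ converges in probability to that of $(\alpha_U,x^0)$. Moreover $N^{-1}H_W(a^k)$ converges in probability to a constant, which tends to $\E[\alpha_UB_U]$ as $k\to\infty$.
\end{lem}

\begin{proof}
The first claim is part of state evolution. Let $q_k=\E A_kA_{k-1}$. Then $q_1=0$ and $q_{k+1}=\Psi(q_k)$, where
\[
\Psi(t)=\E A(hx^0+Z)A(hx^0+Z')
\]
for centered Gaussian $Z,Z'$ with variance $U$ and covariance $\xi'(t)$. By the Hermite expansion, $\Psi$ is a power series with nonnegative coefficients on $[0,q]$. By \eqref{eq:AT}, $\Psi(q)=q$ and $\Psi'(q)\le1$, so convexity gives $\Psi(t)\ge t$. If equality held at some $t<q$, then $\Psi$ would be the identity on $[t,q]$, and hence on $[0,q]$. This is impossible, since $\Psi(0)=\E\big(\E[\alpha_U\mid x^0]^2\big)\ge m_h^2>0$. Therefore $q_k\uparrow q$.

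By homogeneity, $pH_W(a^k)=\langle a^k,z^{k+1}\rangle+b_k\langle a^k,a^{k-1}\rangle$. Gaussian integration by parts gives
\[
\frac1NH_W(a^k)\to\frac{\xi'(q_k)+q_k\xi''(q_k)}p\,\E A'(X_U)=\xi'(q_k)\,\E A'(X_U).
\]
As $k\to\infty$, this tends to $U\,\E A'(X_U)=\E[\alpha_UB_U]$.
\end{proof}

\subsection{Transfer to the null model}
Define the Legendre transform of the \emph{null} solution at time $U$:
\[
V(a)=\inf_{y\in\R}\{\Phi_*(U,y)-ay\},\qquad a\in I.
\]
Since $\Phi_*(U,y)-\max_{a\in I}ay$ is bounded, $V$ is a continuous concave function on $I$. Moreover, $\max_{a\in I}\{ay+V(a)\}=\Phi_*(U,y)$, and the unique maximizer is $\Phi_*'(U,y)$.

\begin{lem}[Transfer Inequality]\label{lem:transfer}
We have
\begin{equation}\label{eq:transfer}
\E[\alpha_UB_U]+\lambda_c\,\xi(m_h)+\E V(\alpha_U)\le\Phi_*(0,0)-\frac12\int_0^U\gamma_*r.
\end{equation}
If equality holds, then $\alpha_U$ and $\alpha^*_U$ have the same law.
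\end{lem}

\begin{proof}
Let $\psi$ be continuous on $I$, and let $\varepsilon\in\R$ and $\eta>0$. Consider
\[
L_N(Y)=\frac1N\max\Big\{H_Y(a)+\sum_i(V+\varepsilon\psi)(a_i):\ a\in I^N,\ |R(a,a)-q|\le\eta\Big\}.
\]
This function of $Y$ is $C/\sqrt N$-Lipschitz. For $\delta>0$, the event $E=\{L_N(Y)\ge\E L_N(W)+\delta\}$ therefore satisfies $\P_0(E)\le e^{-cN}$. By the entropy inequality and \eqref{eq:quiet},
\[
\P_{\lambda_c}(E)\le\frac{D(\P_{\lambda_c}\|\P_0)+\log2}{cN}\to0.
\]
At $\lambda=\lambda_c$, we bound $L_N(Y)$ from below by evaluating at $a^k$, using \eqref{eq:H} and Lemma~\ref{lem:amp}. We bound $\E L_N(W)$ from above by Proposition~\ref{prop:guerra} at zero temperature, with the function $\gamma_*\in\cU_\infty$. The terminal condition in that bound is
\[
\max_{a\in I}\{ay+V(a)+\varepsilon\psi(a)\}=\Phi_*(U,y)+\varepsilon g_\varepsilon(y).
\]
Here $|g_\varepsilon|\le\|\psi\|_\infty$, and $g_\varepsilon\to\psi(\Phi_*'(U,\cdot))$ locally uniformly as $\varepsilon\to0$. Let $N\to\infty$, $k\to\infty$ and $\delta,\eta\to0$, and apply Proposition~\ref{prop:calc}(iii). We obtain
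\[
\E[\alpha_UB_U]+\lambda_c\xi(m_h)+\E V(\alpha_U)+\varepsilon\E\psi(\alpha_U)\le\Phi_*(0,0)-\frac12\int_0^U\gamma_*r+\varepsilon\E\psi(\alpha_U^*)+o(\varepsilon).
\]
Taking $\varepsilon=0$ gives \eqref{eq:transfer}. If equality holds there, taking small $\varepsilon$ of both signs gives $\E\psi(\alpha_U)=\E\psi(\alpha^*_U)$.
\end{proof}

\subsection{Comparing the two functionals}

\begin{prop}[Comparison]\label{prop:compare}
We have
\begin{equation}\label{eq:compare}
F(h)-hm_h+\lambda_c\,\xi(m_h)\le F(0).
\end{equation}
If equality holds, then $A=\Phi_*'(U,\cdot)$, and $X^*_U$ has the law of $B_U+hx^0$.
\end{prop}

\begin{proof}
\textit{The planted value.} It\^o's formula gives $\E\Phi(1,X_1)=\E\Phi(0,X_0)+\frac12\int\gamma\Gamma$. By \eqref{eq:terminal},
\[
\Phi(1,X_1)=\alpha_1X_1+\langle w,\pi\rangle+\beta^{-1}\Ent(\pi).
\]
Since $\alpha$ is a martingale, $\E[\alpha_1X_1]=hm_h+\E[\alpha_1B_1]+\int\gamma\Gamma$. Using $\E\pi=Q$, we get
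\begin{equation}\label{eq:value}
F(h)-hm_h=\E[\alpha_1B_1]+\beta^{-1}\E\Ent(\pi)+\frac12\int_0^1\gamma(\Gamma-r).
\end{equation}

\smallskip\noindent
\textit{The planted martingale as a control in the null problem.} Let $g=\Phi_*'(U,\cdot)^{-1}\circ A$, which is a smooth function on $\R$. For $u\in[U,1]$, set
\[
\tilde X_u=g(X_U)+\int_U^u\gamma_*\alpha_v\,dv+B_u-B_U.
\]
By the definition of $g$, we have $V(\alpha_U)=\Phi_*(U,\tilde X_U)-\alpha_U\tilde X_U$. It\^o's formula and \eqref{eq:pde} give
\[
\Phi_*(U,\tilde X_U)=\E\Big[f_{w_*}(\tilde X_1)-\frac12\int_U^1\gamma_*\alpha_u^2\,du+\frac12\int_U^1\gamma_*\big(\alpha_u-\Phi_*'(u,\tilde X_u)\big)^2du\ \Big|\ \cF_U\Big].
\]
By \eqref{eq:terminal}, $f_{w_*}(\tilde X_1)\ge\alpha_1\tilde X_1+\langle w_*,\pi\rangle+\beta^{-1}\Ent(\pi)$. Also,
\[
\E[\alpha_1\tilde X_1\mid\cF_U]=\alpha_U\tilde X_U+\E\Big[\alpha_1(B_1-B_U)+\int_U^1\gamma_*\alpha_u^2\,du\ \Big|\ \cF_U\Big].
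\]
We subtract $\alpha_U\tilde X_U$ and take expectations. The result is
\[
\E V(\alpha_U)\ge\E[\alpha_1B_1]-\E[\alpha_UB_U]+\langle w_*,Q\rangle+\beta^{-1}\E\Ent(\pi)+\frac12\int_U^1\gamma_*\Gamma+\Delta,
\]
where
\[
\Delta=\frac12\int_U^1\gamma_*\,\E\big(\alpha_u-\Phi_*'(u,\tilde X_u)\big)^2du\ge0.
\]
Insert this in \eqref{eq:transfer}, and recall that $F(0)=\Phi_*(0,0)-\langle w_*,Q\rangle-\frac12\int\gamma_*r$. We get
\[
F(0)\ge\lambda_c\xi(m_h)+\E[\alpha_1B_1]+\beta^{-1}\E\Ent(\pi)+\frac12\int_U^1\gamma_*(\Gamma-r)+\Delta.
\]
Now apply Lemma~\ref{lem:opt}(b) with $\tilde\gamma=\gamma_*1_{[U,1)}$, and then \eqref{eq:value}. This gives
\[
F(0)\ge F(h)-hm_h+\lambda_c\xi(m_h)+\Delta,
\]
which proves \eqref{eq:compare}.

\smallskip\noindent
\textit{Equality.} If \eqref{eq:compare} is an equality, then $\Delta=0$ and \eqref{eq:transfer} is an equality. Since $\Delta=0$, the process $\tilde X$ solves $d\tilde X=\gamma_*\Phi_*'(u,\tilde X)\,du+dB$. So $\Phi_*'(u,\tilde X_u)$ is a martingale. It agrees with $\alpha_u$ for $u$ near $1$, where $\gamma_*>0$, and hence for all $u\in[U,1)$. Comparing the stochastic integrands and using continuity in $u$, we find
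\[
\Phi_*''(U,g(X_U))=\Phi''(U,X_U)\quad\text{almost surely}.
\]
Differentiating the identity $\Phi_*'(U,g(y))=\Phi'(U,y)$ then gives $g'(X_U)=1$. As $X_U$ has full support, $g(y)=y+c$ for a constant $c$.

By Lemma~\ref{lem:transfer}, $\alpha_U=\Phi_*'(U,X_U+c)$ has the law of $\Phi_*'(U,X_U^*)$. So $X_U+c$ has the law of $X_U^*$. Both $X_U$ and $X^*_U$ are centered, the latter by Lemma~\ref{lem:opt}(a). Hence $c=0$.
\end{proof}

\section{The case of equality}\label{sec:equality}

\begin{prop}[Rigidity of the Parisi Diffusion]\label{prop:rigid}
Suppose that $X^*_U$ has the law of $B_U+hx^0$, for some $U\in(0,1)$ and $h\ne0$.
\begin{enumerate}
\item[(a)] If $M_Q\le M_P$, then $\beta<\infty$, $|h|=\beta U$, the law of $\sign(h)x^0$ is $Q$, and
\[
\Phi_*'(U,y)=\E[\sign(h)x^0\mid B_U+hx^0=y].
\]
\item[(b)] It is impossible that $p\ge3$ and $\beta=\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
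Put $K=\int_0^U\gamma_*$.

\smallskip\noindent
\textit{Proof of (a).} The drift of $X^*$ is bounded by $M_Q\gamma_*$, so $|X^*_U-B_U|\le M_QK$. Comparing Laplace transforms, we get $\E e^{thx^0}\le e^{|t|M_QK}$ for all $t\in\R$. Hence $|h|M_P\le M_QK$, and
\begin{equation}\label{eq:tail}
0<|h|\le K.
\end{equation}
On the other hand, It\^o's formula and \eqref{eq:susc} give
\begin{equation}\label{eq:cross}
\E[X^*_u\alpha^*_u]=\int_0^u\big(\gamma_*\Gamma_*+\E\Phi_*''(v,X^*_v)\big)\,dv\ge\int_0^u\gamma_*,
\end{equation}
and therefore
\[
h^2=\E(X^*_U)^2-U=2\int_0^U\gamma_*(u)\,\E[X^*_u\alpha^*_u]\,du\ge K^2.
\]
Suppose that $\gamma_*(0)<\beta$. Then $\gamma_*<\beta$ near $0$, and Lemma~\ref{lem:opt}(d) makes \eqref{eq:cross} strict for all $u>0$. Since $K>0$, this gives $h^2>K^2$, contradicting \eqref{eq:tail}. Hence $\gamma_*\equiv\beta$, and in particular $\beta<\infty$.

Equation \eqref{eq:pde} is now solved by the Hopf--Cole transform. Together with $\E\pi_*=Q$, this gives
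\[
e^{\beta(\Phi_*(u,y)-\Phi_*(0,0))}=\sum_aQ(a)\,e^{\beta ay-\beta^2a^2u/2}.
\]
By Girsanov's theorem, the left side at $u=U$ is the density of $X_U^*$ with respect to the law of $B_U$. So $X^*_U$ has the law of $B_U+\beta Ux$, where $x\sim Q$ is independent of $B$, and $\Phi_*'(U,y)=\E[x\mid B_U+\beta Ux=y]$. Comparing characteristic functions, $hx^0$ has the law of $\beta Ux$. Both priors have variance $1$, so (a) follows.

\smallskip\noindent
\textit{Proof of (b).} Let $p\ge3$, $\beta=\infty$ and $a_+=\max\cA$. We have $\Phi_*'(u,y)=\E[\alpha_1^*\mid X^*_u=y]$. Moreover $\alpha^*_1=a_+$ when $X^*_1$ exceeds a fixed constant, and the total drift of $X^*$ is bounded. Hence $0\le a_+-\Phi_*'(u,y)\le Ce^{-cy^2}$ for $y\ge0$, uniformly in $u$. Integrating in $y$, we can write
\[
\Phi_*(u,y)=a_+y+k(u)+\rho(u,y),
\]
where $k$ is bounded, $|\rho|\le Ce^{-cy^2}$ for $y\ge0$, and $|\rho|\le C(1+|y|)$ for $y<0$.

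By Lemma~\ref{lem:null}, $\gamma_*$ is constant on some $[0,u_0]$ with $0<u_0<U$. By Girsanov's theorem and \eqref{eq:pde}, the law of $X^*$ on $[0,U]$ has density $\exp\int_0^U\gamma_*\,d\Phi_*(u,B_u)$ with respect to Wiener measure. Integrate by parts in this exponent, and then shift $B_u$ to $B_u+tu$. We obtain
\begin{multline*}
\E e^{tX^*_U}=e^{t^2U/2}\,\E\exp\Big(\gamma_*(U)\Phi_*(U,B_U+tU)-\gamma_*(0)\Phi_*(0,0)\\
-\int_{(u_0,U]}\Phi_*(u,B_u+tu)\,d\gamma_*(u)\Big).
\end{multline*}
Let $t\to+\infty$. The terms linear in $t$ add up to $ta_+K$. On the event $\{\min_{[0,U]}B\ge-tu_0/2\}$, the terms involving $\rho$ are $O(e^{-ct^2})$. The complementary event has probability $O(e^{-ct^2})$, and on it the rest of the exponent is at most $C(1+\max_{[0,U]}|B|)$. Therefore, for a constant $C_0>0$,
\[
\E e^{t(hx^0-a_+K)}=C_0+O(e^{-ct^2}).
\]
The left side is bounded, so $hx^0\le a_+K$ almost surely, and $C_0=\P(hx^0=a_+K)$. Any mass strictly below $a_+K$ would contribute at least $e^{-Ct}$ to the remainder. So $hx^0$ is constant, which is false.
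\end{proof}

\section{Proof of Theorems~\ref{thm:gap} and~\ref{thm:main}}\label{sec:proofs}

\subsection{The free energy gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
\textit{Small overlaps.} Let $\chi=\Phi_*''(0,0)>0$. Since $P$ has mean $0$ and variance $1$,
\[
F(h)\le J_h(\gamma_*,w_*)=F(0)+\tfrac12\chi h^2+o(h^2)\qquad(h\to0).
\]
Taking $h$ small with the sign of $m$ shows that $\varphi(m)<F(0)$ for all $m\ne0$. This settles the case $\xi(m)<0$. Taking $h=m/\chi$ shows that
\[
\varphi(m)\le F(0)-\frac{m^2}{2\chi}+o(m^2)\qquad(m\to0).
\]
If $p\ge3$, then $\xi(m)=o(m^2)$. If $p=2$, then $\chi\le1$ by Lemma~\ref{lem:null}, while $\lambda_c<1$. In both cases there are $m_0>0$ and $\lambda_1>\lambda_c$ such that the claim holds for $0<|m|\le m_0$ and $\lambda\le\lambda_1$.

\smallskip\noindent
\textit{Strict inequality at the threshold.} Let $\xi(m)>0$ and put $h=\lambda_c\xi'(m)$. The numbers $m$, $h$ and $m_h$ have the same sign, which is positive if $p$ is odd. On the corresponding half-line, $\xi$ is strictly convex. With Proposition~\ref{prop:compare}, this gives
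\[
\varphi(m)+\lambda_c\xi(m)\le F(h)-hm+\lambda_c\xi(m)\le F(h)-hm_h+\lambda_c\xi(m_h)\le F(0).
\]
Suppose that equality holds throughout. Then $m=m_h$, and by Proposition~\ref{prop:compare} the assumption of Proposition~\ref{prop:rigid} holds. Under Hypothesis~\ref{hyp:mis}(b), this is a contradiction. Under Hypothesis~\ref{hyp:mis}(a), we learn that $Q$ is the law of $\sign(h)x^0$, that $|h|=\beta U$, and that $\alpha_U=\E[\sign(h)x^0\mid X_U]$. The last identity gives $|m_h|=\E\alpha_U^2=q$. Hence
\[
\beta U=|h|=\lambda_cq^{p-1}=\lambda_cU.
\]
So $(\beta,Q)$ is matched, again a contradiction. We conclude that $\varphi(m)+\lambda_c\xi(m)<F(0)$.

\smallskip\noindent
\textit{Conclusion.} The function $\varphi$ is upper semicontinuous, being an infimum of affine functions. So the gap at $\lambda_c$ is uniform on the compact set $\{m_0\le|m|\le2,\ \xi(m)>0\}$. On this set it persists for $\lambda$ slightly larger than $\lambda_c$, and it holds for all smaller $\lambda$.
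\end{proof}

\subsection{Independence of the signal}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda\le\lambda_*$, with $\lambda_*$ given by Theorem~\ref{thm:gap}. We condition on the signal, whose empirical measure tends to $P$ almost surely. For $T\subset\Sigma_N$, write
\[
F_N(T)=\frac1N\smax_{x\in T}H_Y(x).
\]
For nonempty $T$, this quantity concentrates around its mean by Gaussian concentration. Hence $\E G_\beta(T)\to0$ whenever $\limsup\E F_N(T)<\liminf\E F_N(\Sigma_N)$.

Let $x$ be sampled from the Gibbs measure of $H_W$. By Jensen's inequality (directly, if $\beta=\infty$),
\[
\E F_N(\Sigma_N)\ge\frac1N\E\smax_{\Sigma_N}H_W+\lambda\,\E\,\xi\big(R(x,x^0)\big).
\]
By symmetry, $x$ is uniform on $\Sigma_N$ after averaging over $W$, so the last term tends to $0$. With \eqref{eq:lower}, we get $\liminf\E F_N(\Sigma_N)\ge F(0)$.

Next, fix $m$ with $0<|m|\le2$. By Theorem~\ref{thm:gap}, there are $h,\gamma,w$ such that
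\[
J_h(\gamma,w)-hm+\lambda\xi(m)<F(0).
\]
On $\Sigma_N$ we have $N^{-1}\sum_iw(x_i)=\langle w,Q_N\rangle$. So Proposition~\ref{prop:guerra}, with $q=1$ and $V_i(a)=hax_i^0+w(a)$, gives
\[
\limsup\E F_N\big(|R(x,x^0)-m|<\delta\big)\le J_h(\gamma,w)-hm+\lambda\xi(m)+C_h\delta.
\]
This is less than $F(0)$ for small $\delta$. For large $N$ we have $|R(x,x^0)|\le2$ on $\Sigma_N$. A finite covering therefore shows that $\E G_\beta(|R(x,x^0)|\ge\delta_0)\to0$ for every $\delta_0>0$.

Finally, subtract a constant so that $\int\psi\,d(Q\otimes P)=0$, and let
\[
T=\Big\{x\in\Sigma_N:\ |R(x,x^0)|<\delta_0,\ \frac1N\sum_i\psi(x_i,x_i^0)\ge\varepsilon\Big\}.
\]
For $t>0$, apply Proposition~\ref{prop:guerra} with $\gamma_*$ and $V_i(a)=w_*(a)+t\psi(a,x_i^0)$. By Proposition~\ref{prop:calc}(iii) and Lemma~\ref{lem:opt}(a), the derivative of the bound at $t=0$ is $\int\psi\,d(Q\otimes P)=0$. Hence
\[
\limsup\E F_N(T)\le F(0)+o(t)-t\varepsilon+\lambda\delta_0^p.
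\]
This is less than $F(0)$ if we choose $t$ small and then $\delta_0$ small. The same argument applies to $-\psi$, which completes the proof.
\end{proof}

\begin{rem}[The Full Hypercube]\label{rem:cube}
Let $P=Q$ be uniform on $\{-1,1\}$. Then $J_h(\gamma,\cdot)$ is convex and invariant under $w(a)\mapsto w(-a)$, so $w=0$ is optimal. With $w=0$, the upper bounds above hold on all of $\{-1,1\}^N$. The lower bound can only improve when $\Sigma_N$ is enlarged. Hence Theorem~\ref{thm:main} also holds with $\Sigma_N=\{-1,1\}^N$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ACO} D.~Achlioptas and A.~Coja-Oghlan, \emph{Algorithmic barriers from phase transitions}, Proc. 49th IEEE FOCS (2008).

\bibitem{AC15} A.~Auffinger and W.-K.~Chen, \emph{The Parisi formula has a unique minimizer}, Comm. Math. Phys. \textbf{335} (2015).

\bibitem{AC17} A.~Auffinger and W.-K.~Chen, \emph{Parisi formula for the ground state energy in the mixed $p$-spin model}, Ann. Probab. \textbf{45} (2017).

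\bibitem{Banks} J.~Banks, C.~Moore, R.~Vershynin, N.~Verzelen and J.~Xu, \emph{Information-theoretic bounds and phase transitions in clustering, sparse PCA, and submatrix localization}, IEEE Trans. Inform. Theory \textbf{64} (2018).

\bibitem{BM} J.~Barbier and N.~Macris, \emph{The adaptive interpolation method: a simple scheme to prove replica formulas in Bayesian inference}, Probab. Theory Related Fields \textbf{174} (2019).

\bibitem{Bolthausen} E.~Bolthausen, \emph{An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model}, Comm. Math. Phys. \textbf{325} (2014).

\bibitem{CCM} F.~Camilli, P.~Contucci and E.~Mingione, \emph{An inference problem in a mismatched setting: a spin-glass model with Mattis interaction}, SciPost Phys. \textbf{12} (2022).

\bibitem{CI} H.-B.~Chen and V.~Issa, \emph{Parisi formula and large deviations for mean-field spin glasses with Mattis interactions}, arXiv:2603.12033.

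\bibitem{CM} H.-B.~Chen and J.-C.~Mourrat, \emph{On the free energy of vector spin glasses with nonconvex interactions}, Probab. Math. Phys. \textbf{6} (2025).

\bibitem{Chen14} W.-K.~Chen, \emph{On the mixed even-spin Sherrington--Kirkpatrick model with ferromagnetic interaction}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{50} (2014).

\bibitem{Chen19} W.-K.~Chen, \emph{Phase transition in the spiked random tensor with Rademacher prior}, Ann. Statist. \textbf{47} (2019).

\bibitem{CHL} W.-K.~Chen, M.~Handschy and G.~Lerman, \emph{On the energy landscape of the mixed even $p$-spin model}, Probab. Theory Related Fields \textbf{171} (2018).

\bibitem{CPS} W.-K.~Chen, D.~Panchenko and E.~Subag, \emph{Generalized TAP free energy}, Comm. Pure Appl. Math. \textbf{76} (2023).

\bibitem{AMS} A.~El~Alaoui, A.~Montanari and M.~Sellke, \emph{Optimization of mean-field spin glasses}, Ann. Probab. \textbf{49} (2021).

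\bibitem{GJS} D.~Gamarnik, A.~Jagannath and S.~Sen, \emph{The overlap gap property in principal submatrix recovery}, Probab. Theory Related Fields \textbf{181} (2021).

\bibitem{GNS} P.~Gillin, H.~Nishimori and D.~Sherrington, \emph{Multispin Ising spin glasses with ferromagnetic interactions}, J. Phys. A \textbf{34} (2001).

\bibitem{Guerra} F.~Guerra, \emph{Broken replica symmetry bounds in the mean field spin glass model}, Comm. Math. Phys. \textbf{233} (2003).

\bibitem{GKKZ} A.~Guionnet, J.~Ko, F.~Krzakala and L.~Zdeborov\'a, \emph{Estimating rank-one matrices with mismatched prior and noise: universality and large deviations}, arXiv preprint (2023).

\bibitem{JLM} A.~Jagannath, P.~Lopatto and L.~Miolane, \emph{Statistical thresholds for tensor PCA}, Ann. Appl. Probab. \textbf{30} (2020).

\bibitem{JT} A.~Jagannath and I.~Tobasco, \emph{A dynamic programming approach to the Parisi functional}, Proc. Amer. Math. Soc. \textbf{144} (2016).

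\bibitem{LM} M.~Lelarge and L.~Miolane, \emph{Fundamental limits of symmetric low-rank matrix estimation}, Probab. Theory Related Fields \textbf{173} (2019).

\bibitem{LMLKZ} T.~Lesieur, L.~Miolane, M.~Lelarge, F.~Krzakala and L.~Zdeborov\'a, \emph{Statistical and computational phase transitions in spiked tensor estimation}, Proc. IEEE ISIT (2017).

\bibitem{Mourrat} J.-C.~Mourrat, \emph{Un-inverting the Parisi formula}, Ann. Inst. Henri Poincar\'e Probab. Stat. (2025).

\bibitem{Nishimori} H.~Nishimori, \emph{Statistical physics of spin glasses and information processing}, Oxford University Press, 2001.

\bibitem{NW} H.~Nishimori and K.~Y.~M.~Wong, \emph{Statistical mechanics of image restoration and error-correcting codes}, Phys. Rev. E \textbf{60} (1999).

\bibitem{Pan05} D.~Panchenko, \emph{Free energy in the generalized Sherrington--Kirkpatrick mean field model}, Rev. Math. Phys. \textbf{17} (2005).

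\bibitem{PanBook} D.~Panchenko, \emph{The Sherrington--Kirkpatrick model}, Springer, 2013.

\bibitem{Pan18} D.~Panchenko, \emph{Free energy in the mixed $p$-spin models with vector spins}, Ann. Probab. \textbf{46} (2018).

\bibitem{Pei} Y.~R.~Pei, \emph{Vertical and reentrant ferromagnetic boundaries below the Nishimori point}, arXiv:2609.37479.

\bibitem{PWB} A.~Perry, A.~S.~Wein and A.~S.~Bandeira, \emph{Statistical limits of spiked tensor models}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020).

\bibitem{RM} E.~Richard and A.~Montanari, \emph{A statistical model for tensor PCA}, Adv. Neural Inf. Process. Syst. \textbf{27} (2014).

\bibitem{Sellke} M.~Sellke, \emph{Optimizing mean field spin glasses with external field}, Electron. J. Probab. \textbf{29} (2024).

\bibitem{Sourlas} N.~Sourlas, \emph{Spin-glass models as error-correcting codes}, Nature \textbf{339} (1989).

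\end{thebibliography}

\end{document}
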